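# Steady-state and uniform-in-time limits for waiting times in overloaded G/GI/n+GI queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Talreja and Whitt proved a diffusion limit on bounded time intervals, and a steady-state central limit theorem, for the virtual waiting time in the overloaded M/M/n+M queue. We prove a functional limit theorem for the overloaded G/GI/n+GI queue that holds in steady state and uniformly in time. The service distribution need only be spread out with finite mean, and the limiting variance is explicit. At the fluid scale, a nonlattice service distribution suffices, and this condition is sharp. For Poisson arrivals we also find the exact constant-order error of the fluid approximation to the mean queue length.

## 1. Previous results and what is new

Let $V_n(t)$ be the virtual waiting time in an overloaded $n$-server queue with abandonment, and let $w$ be its fluid equilibrium. Talreja and Whitt [15, Theorems 6.3 and 6.4] treat M/M/n+M with service rate $\mu$ and abandonment rate $\theta$. They show that $\sqrt n(V_n-w)$ converges on bounded time intervals, and that its steady-state law converges to $N(0,1/(\theta\mu))$. The strongest related results I know are the following.

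* **Bounded time intervals.** Functional limits are known for G/Ph/n+M [4], and for exponential service with general patience [8, 12]. Aras, Chen and Liu [1] treat the overloaded G/GI/n+GI queue and give formulas for its Gaussian limit. He [7] treats general service when the mean patience also tends to infinity. Such limits do not imply convergence of steady states. In [7], the steady states of the queue and of its limit are only "expected to be close".
* **Steady state, diffusion scale.** Zeltyn and Mandelbaum [17] prove a central limit theorem for M/M/n+GI from exact formulas. For that model, Bassamboo and Randhawa [3] show that the fluid approximation of the mean queue length has error $O(1)$.
* **Steady state, fluid scale.** Atar, Kang, Kaspi and Ramanan [2] prove convergence of stationary laws when the service hazard rate is decreasing, or is bounded away from $0$ and $\infty$. They build on [13] and repair a gap in [9]. They ask for the full class of service distributions for which long-time convergence holds.

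To my knowledge, three results below are new:

1. The steady-state and uniform-in-time functional limit for general service times, and hence the interchange of $n\to\infty$ and $t\to\infty$ (Theorem 1).
2. The steady-state fluid limit for every nonlattice service law, with an $o(1/n)$ bound on the probability of idleness (Theorem 2).
3. The extension of the $O(1)$ bound of [3] to general service times, with the exact constant (Corollary 3).

I claim no novelty for the form of the Gaussian limit on bounded intervals. The critically loaded regime is not considered.

## 2. Model and results

System $n$ has $n$ servers and is first-come first-served and non-idling. Paths are right-continuous. At time $0$ finitely many customers are present, and those in service have finite positive residual service times.

Further customers arrive at times $0<a_1\le a_2\le\cdots$, with counting process $A_n$. Their patience times $\tau_i$ are i.i.d. with distribution $F$. The $i$th service to begin after time $0$ lasts $S_i$, where the $S_i$ are i.i.d. with distribution $G$. The pair (initial state, $A_n$), the sequence $(\tau_i)$ and the sequence $(S_i)$ are independent.

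Write $\bar F=1-F$ and $\bar G=1-G$. We assume the following throughout.

* **(G)** $G(0)=0$, and $G$ has finite mean $1/\mu$.
* **(A)** $A_n$ has stationary increments. For some $\lambda$ with $\rho=\lambda/\mu>1$, the processes $\hat A_n(t)=n^{-1/2}(A_n(t)-n\lambda t)$ converge weakly to a continuous process $\mathcal A$. The variables $\sup_{t\le1}\hat A_n(t)^2$ are uniformly integrable.
* **(F)** $F(0)=0$, and $F$ has finite mean. There is a point $w$ with $\bar F(w)=1/\rho$ at which $F$ is differentiable, and $h:=\rho F'(w)>0$.

Stationary renewal arrivals with finite interarrival variance satisfy (A); see Section 8. The law $G$ is *lattice* if it is concentrated on $d\mathbb Z$ for some $d>0$. It is *spread out* if some convolution power has a nonzero absolutely continuous component, as when $G$ has a density.

Let $\Gamma_n(t)$ be the first time $u\ge t$ at which fewer than $n$ of the customers who arrived by time $t$, including the initial ones, remain in the system. Put
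$$V_n(t)=\Gamma_n(t)-t,\qquad \hat V_n=\sqrt n\,(V_n-w).$$
The offered wait of customer $i$ is defined in the same way, counting only the customers ahead of $i$. It lies in $[V_n(a_i-),V_n(a_i)]$. The customer is served if and only if $\tau_i$ exceeds it.

Call the initial states **balanced** if both of the following hold.

* All servers are busy. Their residual times are independent of $A_n$ and are i.i.d. with tail $\bar G_e(x)=\mu\int_x^\infty\bar G$.
* The variables $n\min\{(V_n(0)-w)^2,1\}$ are uniformly integrable.

Given the first condition, a fourth-moment bound gives the second if, for example, $\lfloor n\mu w\rfloor$ infinitely patient customers are waiting.

Let $\mathcal S$ be the centred Gaussian process with the covariance of a stationary renewal counting process with interrenewal law $G$. The proof shows that it has a continuous version. Let $W$ be a standard Brownian motion. Take $\mathcal A,W,\mathcal S$ independent, extend them to $\mathbb R$ with stationary increments, and define
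$$\mu\,\Xi=\rho^{-1}\mathcal A+\sqrt{\mu(1-\rho^{-1})}\,W-\mathcal S,\qquad \mathcal V(t)=\int_{-\infty}^t e^{-h(t-s)}\,d\Xi(s).$$
The integral is defined by integration by parts. It converges because $\|\Xi(s)\|_2\le C(1+|s|)$. The process $\mathcal V$ is stationary.

**Theorem 1.** *Let $G$ be spread out.*

*(a) For arbitrary initial states there are $T_n<\infty$ such that, for every sequence $t_n\ge T_n$,*
$$\hat V_n(t_n+\cdot)\Rightarrow\mathcal V\quad\text{in }D[0,\infty),$$
*and the variables $n\min\{(V_n(t_n)-w)^2,1\}$ are uniformly integrable. In particular, if each $V_n$ is stationary, then $\hat V_n\Rightarrow\mathcal V$.*

*(b) For balanced initial states, these conclusions hold for every sequence $t_n\to\infty$. Moreover, as processes in $D[0,\infty)$,*
$$\hat V_n(t)-e^{-ht}\hat V_n(0)\Rightarrow\int_0^te^{-h(t-s)}\,d\Xi(s).$$

*(c) If $\mathcal A$ is a driftless Brownian motion with variance parameter $\lambda c_a^2$, then $\mathcal V(0)\sim N(0,\sigma^2)$, where*
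$$\sigma^2=\frac1{\mu h}\left(\frac{c_a^2-1}{2\rho}+\frac1{1-\mathbb Ee^{-hS_1}}-\frac\mu h\right).\tag{1}$$

For M/M/n+M we have $h=\theta$ and $c_a^2=1$. Formula (1) then gives $1/(\theta\mu)$, as in [15].

**Theorem 2.** *If $G$ is nonlattice, then for arbitrary initial states and every $\epsilon>0$,*
$$\limsup_{t\to\infty}\mathbb P(\text{some server is idle at some time in }[t,t+1])=o(1/n),$$
$$\lim_{n\to\infty}\limsup_{t\to\infty}\mathbb P(|V_n(t)-w|>\epsilon)=0.$$
*For every lattice $G$, the second conclusion fails for some initial states and some $A_n,F$ satisfying (A) and (F).*

**Corollary 3.** *Let arrivals be Poisson with rate $n\lambda$, let $G$ be spread out, and let $F$ be twice differentiable at $w$. The steady-state number $Q_n$ of waiting customers satisfies*
$$\mathbb EQ_n=n\lambda\int_0^w\bar F(x)\,dx-\frac{\mu\sigma^2}{2}\left(h+\frac{F''(w)}{F'(w)}\right)+o(1),$$
*where $\sigma^2$ is given by (1) with $c_a^2=1$.*

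The main difficulty is that the servers could become synchronised, so that bursts of departures empty the queue. Section 4 rules this out by a maximum principle for the size of bursts. Section 5 then inverts a renewal equation to find the fluctuations of the service starts. Section 6 transfers these to $V_n$.

## 3. Conventions and basic estimates

We usually drop the index $n$. Constants $c,C$ do not depend on $n$ or $t$. We write $(\nu*X)(t)=\int X(t-x)\,\nu(dx)$, and $\|\nu\|$ for total variation.

We treat arbitrary initial states (case (a)) and balanced ones (case (b)) together, using the seminorm
$$[X]_p=\limsup_{t\to\infty}\|X(t)\|_p\ \text{ in case (a)},\qquad [X]_p=\sup_{t\in\mathbb R}\|X(t)\|_p\ \text{ in case (b)}.$$
We apply it only to processes with $\sup_t\|X(t)\|_p<\infty$ for each $n$. It is shift invariant. By Minkowski's inequality and Fatou's lemma, $[\nu*X]_p\le\|\nu\|\,[X]_p$.

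Call a sequence of processes $X_n$ **tame** if
$$\lim_{R\to\infty}\limsup_n\,[(|X_n|-R)^+]_2=0.$$
Tameness is preserved by domination, finite sums, shifts, and convolution with a fixed finite measure. It holds if $[X_n]_4=O(1)$ or $[X_n]_2\to0$.

Call events $\mathcal E_n(t)$ **rare** if $[1_{\mathcal E_n}]_2^2=o(1/n)$. If $X_n$ is tame and $\epsilon>0$, then $[(|X_n|-\epsilon\sqrt n)^+]_2\to0$. By Chebyshev's inequality, the events $\{|X_n(t)|>2\epsilon\sqrt n\}$ are then rare.

### Arrivals

Let $A^y$ count the arrivals with patience greater than $y$, so that $A^0=A$. Put
$$\omega(t)=n^{-1/2}\sup\big|A^y(s,s']-n\lambda\bar F(y)(s'-s)\big|,$$
where the supremum is over $y\ge0$ and $s\le s'$ in $[t,t+1]\cap[0,\infty)$. An empty supremum is $0$.

**Lemma 4.** *The process $\omega$ is tame.*

*Proof.* By (A), it suffices to treat $A^y(s,s']-\bar F(y)A(s,s']$. Condition on the arrivals, and let $k=A(t,t+1]$. The supremum of the absolute value of this difference is at most
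$$2\max_{j\le k}\sup_y\Big|\sum_{i\le j}\big(1_{\{\tau_i'>y\}}-\bar F(y)\big)\Big|,$$
where the $\tau_i'$ are i.i.d. with law $F$. The inner supremum is a submartingale in $j$. The Doob and Dvoretzky–Kiefer–Wolfowitz inequalities bound the fourth moment by $Ck^2$. Finally, $\mathbb Ek^2\le Cn^2$. ∎

### Service starts

Let $b_1\le b_2\le\cdots$ be the times after $0$ at which services begin. Let $\mathcal H_i$ be generated by the initial state, all arrival and patience times, and $S_1,\dots,S_i$. Then $b_i$ is $\mathcal H_{i-1}$-measurable.

Let $K$ be the measure equal to $\sum_i\delta_{b_i}$ on $(0,\infty)$ and to $n\mu\,dt$ on $(-\infty,0]$. Write $K_\delta(t)=K(t,t+\delta]$. Fix $\gamma\in(\mu,\lambda)$, and define $\Phi$ up to an additive constant by
$$\Phi(t)-\Phi(s)=K(s,t]-\gamma n(t-s),\qquad s\le t.$$
The size of the largest burst ending at $t$, and its long-range part, are
$$Z(t)=\sup_{s\le t}\big(\Phi(t)-\Phi(s)\big),\qquad Z^{\rm far}(t)=\sup_{s\le t-L}\big(\Phi(t)-\Phi(s)\big)^+.$$

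**Lemma 5.** *There is an integer $L$ such that, for all $n$ and $t$,*
$$\|K_1(t)\|_4+\|Z(t)\|_4\le Cn,\qquad \mathbb P(Z^{\rm far}(t)>0)+\mathbb EZ^{\rm far}(t)^4\le Ce^{-cn}.$$

*Proof.* Choose $\gamma'\in(\mu,\gamma)$ and $a<\infty$ with $\mathbb E(S_1\wedge a)>1/\gamma'$. Let $0\le s\le t$. At each server, all services begun in $(s,t]$, except possibly the last, end by time $t$. Hence
$$\sum_{b_i\in(s,t]}S_i\wedge a\le n(t-s+a).$$
Since $K(0,s]$ is an $(\mathcal H_i)$-stopping time, the service times after that index are i.i.d. with law $G$. Hoeffding's inequality gives
$$\mathbb P(K(s,t]\ge k)\le e^{-ck}\quad\text{for }k\ge\gamma'n(t-s+a).\tag{2}$$
This bounds $K_1$.

For $t\le0$ we have $Z(t)=0$. Let $t>0$, let $j\ge L$ be an integer, and put $\ell=t\wedge(j+1)$. For $s\in(t-j-1,t-j]$,
$$\Phi(t)-\Phi(s)\le K(t-\ell,t]-k_j,\qquad k_j=n\big(\gamma j-\mu(j+1-\ell)\big).$$
If $L$ is large, then $k_j\ge\gamma'n(\ell+a)+(\gamma-\gamma')nj/2$ for all $j\ge L$. Summing (2) over $j$ gives the bounds on $Z^{\rm far}$. Finally, $Z(t)\le K_L(t-L)+Z^{\rm far}(t)$. ∎

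Let $I(t)$ be the number of idle servers. Let $B^0(t)$ be the number of initial services still in progress at time $t$. For $t\ge0$ put
$$M(t)=\sum_i\big(G(t-b_i)-1_{\{b_i+S_i\le t\}}\big),\qquad M^0(t)=B^0(t)-n\bar G_e(t),\qquad N=M+M^0.$$
Set $I=M=M^0=0$ for $t<0$. Counting busy servers, as in [10, 14], gives
$$\int_{(-\infty,t]}\bar G(t-s)\,K(ds)=n-I(t)-N(t),\qquad t\in\mathbb R.\tag{3}$$
Taking differences, for $s\le t$,
$$K(s,t]=\int K(s-x,t-x]\,G(dx)+I(s)-I(t)+N(s)-N(t).\tag{4}$$

**Lemma 6.** *We have $[N]_4\le C\sqrt n$. For $0<\delta\le1$, with $C$ independent of $\delta$,*
$$[N(\cdot+\delta)-N]_4\le C\big(1+n\delta+[K_\delta]_2\big)^{1/2}.$$

*Proof.* A martingale that starts at $0$, has increments bounded by $1$, and has total conditional variance $v$ has $L^4$ norm at most $C(1+\|v\|_2^{1/2})$ [6, Theorem 2.11]. Both $M(t)$ and $M(t+\delta)-M(t)$ are sums of such $(\mathcal H_i)$-martingale differences. Their total conditional variances are at most
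$$\sum_{k\ge0}\bar G(k)K_1(t-k-1)\qquad\text{and}\qquad (G*K_\delta)(t),$$
respectively. With Lemma 5, this proves both bounds for $M$.

In case (a), $|M^0|\le n$ and $M^0(t)\to0$ almost surely, so $[M^0]_4=0$. In case (b), $M^0(t)$ is a centred binomial variable. Up to sign, its increment over an interval of length $\delta$ is a centred binomial variable with success probability at most $\mu\delta$. The bounds follow. ∎

## 4. Idleness is rare

**Proposition 7.** *Let $G$ be nonlattice. For every $\epsilon>0$,*
$$[(Z-\epsilon n)^+]_2=o(\sqrt n).\tag{5}$$
*Moreover, the events $\{I^*(t)>0\}$ are rare, where $I^*(t)=\sup_{[t,t+1]}I$.*

*Proof.* **Step 1: $Z$ is almost subharmonic.** Fix $\delta>0$ with $1/\delta$ an integer. Put $\omega_L(t)=\sum_{j=1}^L\omega(t-j)$ and
$$\xi(t)=Z^{\rm far}(t)+2\sqrt n\,\omega_L(t)+2\max_{0\le j\le L/\delta}|N(t-j\delta)|.$$
By Lemmas 4–6, $\xi/\sqrt n$ is tame. We claim that
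$$Z\le G*Z+2\lambda n\delta+\xi.\tag{6}$$

It suffices to bound $\Phi(t)-\Phi(s)$ for $s\in[t-L,t]$. Let
$$s_0=\max\big\{t-L,\ \sup\{r\le s:I(r)=0\}\big\}.$$
Some server is idle at every time in $(s_0,s]$, so every arrival in that interval starts service at once. Thus
$$K(s_0,s]\ge A(s_0,s]\ge\gamma n(s-s_0)-\sqrt n\,\omega_L(t),$$
and therefore
$$\Phi(t)-\Phi(s)\le\Phi(t)-\Phi(s_0)+\sqrt n\,\omega_L(t).$$
If $s_0=t-L$, the right side is at most $\xi(t)$.

Otherwise choose $r=t-j\delta$ with $r<s_0\le r+\delta$. The process $I$ vanishes somewhere in $(r,s_0]$. It decreases only through arrivals, by at most one per arrival. Hence
$$I(r)\le A(r,r+\delta]\le\lambda n\delta+\sqrt n\,\omega_L(t).$$
By (4),
$$\Phi(t)-\Phi(s_0)\le\gamma n\delta+\Phi(t)-\Phi(r)\le\gamma n\delta+(G*Z)(t)+I(r)+|N(r)|+|N(t)|.$$
This proves (6).

**Step 2: iteration.** Fix $\epsilon>0$. By Blackwell's renewal theorem, there is $x_0$ such that $\sum_{k\ge1}G^{*k}$ gives positive mass to $(x,x+\epsilon/2]$ for every $x\ge x_0$. Cover $(x_0,x_0+L+\epsilon]$ by finitely many consecutive intervals of this form. We obtain $m$ and $\eta\in(0,1)$ such that
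$$H=\frac1m\sum_{k=1}^mG^{*k}$$
gives mass at least $\eta$ to every closed interval of length $\epsilon$ in $[x_0,x_0+L+\epsilon]$.

These choices do not depend on $\delta$, so we may take $\delta\le\eta\epsilon/(4m)$. Put $\nu=\sum_{k=0}^{m-1}G^{*k}$. Iterating (6) and averaging gives
$$Z\le H*Z+\tfrac12\eta\lambda n\epsilon+\nu*\xi.\tag{7}$$

**Step 3: contraction.** Let $t'=t-x_0$ and $\Omega_t=\{Z^{\rm far}(t')=0\}$. On $\Omega_t$ we have $\Phi(s)\ge\Phi(t')$ for all $s\le t'-L$. So there is $u\in[t'-L,t']$ with
$$\Phi(u)\le\inf_{s\le t'}\Phi(s)+(\lambda-\gamma)n\epsilon.$$
Since $\Phi$ decreases at rate at most $\gamma n$, it follows that $Z\le\lambda n\epsilon$ on $[u-\epsilon,u]$. Thus, on $\Omega_t$, we have $Z(t-x)\le\lambda n\epsilon$ for all $x$ in a random set of $H$-mass at least $\eta$.

Let $Y=(Z-2\lambda n\epsilon)^+$. On $\Omega_t$ we obtain
$$(H*Z)(t)-2\lambda n\epsilon\le(H*Y)(t)-\eta\lambda n\epsilon.$$
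Since $Y(t-x)$ vanishes on that random set, Cauchy–Schwarz gives $(H*Y)(t)^2\le(1-\eta)(H*Y^2)(t)$ on $\Omega_t$. With $\epsilon'=\eta\lambda\epsilon/(2m)$, inequality (7) now yields
$$Y(t)\le\sqrt{(1-\eta)(H*Y^2)(t)}+\big(\nu*(\xi-\epsilon'n)^+\big)(t)+Z(t)1_{\Omega_t^c}.$$
By Lemma 5, the last term has $L^2$ norm at most $Cne^{-cn}$, and $[Y]_2<\infty$. Since $\xi/\sqrt n$ is tame,
$$[Y]_2\le\sqrt{1-\eta}\,[Y]_2+o(\sqrt n).$$
This proves (5), because $\epsilon$ was arbitrary. In particular, $\{Z(t)>\epsilon n\}$ is rare for every $\epsilon>0$.

**Step 4: idleness forces a burst.** Choose $0<u'<u<1$ with $\lambda\bar F(u)(u-u')>\gamma u$. This is possible because $F(0)=0$, and it implies $u<w$.

Let $t\ge u$, and suppose that a server is idle at some time in $[t-u',t]$. The queue is empty at that time. So every customer who arrived in $(t-u,t-u']$ with patience greater than $u$ began service in $(t-u,t]$. Hence
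$$n\lambda\bar F(u)(u-u')-\sqrt n\,\omega(t-u)\le K(t-u,t]\le\gamma nu+Z(t).$$
This event is rare.

Times $t<u$ matter only in case (b). There, idleness before time $u$ implies $V(0)\le u<w$. This has probability $o(1/n)$ by uniform integrability. Finally, cover $[t,t+1]$ by finitely many intervals of length $u'$. ∎

## 5. Fluctuations of the service starts

In Sections 5 and 6, $G$ is spread out, and hence nonlattice.

**Lemma 8.** *There is a finite signed measure $\psi$ on $[0,\infty)$ such that $\int_{[0,t]}\bar G(t-x)\,\psi(dx)=e^{-ht}$ for all $t\ge0$.*

*Proof.* We use the Paley–Wiener theorem [5, Chapter 2, Theorem 4.1]: if $k\in L^1[0,\infty)$ and the Laplace transform of $\delta_0+k(x)dx$ has no zero in $\operatorname{Re}z\ge0$, then this measure has a convolution inverse among the finite signed measures on $[0,\infty)$.

Write $G^{*m}=G_1+G_2$, with both parts nonnegative, $G_1$ absolutely continuous, and $\|G_2\|<1$. Let $\tilde G$ be the Laplace transform of $G$. The measure
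$$\alpha=\delta_0-G^{*m}+h\,G^{*m}((x,\infty))\,dx$$
on $[0,\infty)$ is finite by (G). Its transform is $(z+h)(1-\tilde G(z)^m)/z$, with value $hm/\mu$ at $0$. This has no zero in $\operatorname{Re}z\ge0$, because $|\tilde G(z)^m|<1$ there for $z\ne0$.

The measure $\chi=\sum_{j\ge0}G_2^{*j}$ is finite and is the inverse of $\delta_0-G_2$. Hence $\chi*\alpha$ has the form $\delta_0+k(x)dx$ and has a nonvanishing transform. So $\alpha$ is invertible. Put
$$\psi=\alpha^{-1}*\sum_{j=0}^{m-1}G^{*j}.$$
Both sides of the asserted identity have transform $1/(z+h)$, and both are right-continuous. ∎

Put $\hat K(t)=n^{-1/2}(K(0,t]-n\mu t)$ for $t\ge0$, and $\hat K(t)=0$ for $t<0$. Define
$$J(t)=\int_{(-\infty,t]}e^{-h(t-s)}\,d\hat K(s).$$
Convolving (3) with $\psi$ gives the first identity below. The second follows from the definition of $J$:
$$J=-n^{-1/2}\,\psi*(I+N),\qquad \hat K(t)=J(t)+h\int_0^tJ(s)\,ds.\tag{8}$$
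Let $D_k(t)$ be the supremum of $|\hat K(s')-\hat K(s)|$ over $s,s'\in[t,t+1]$ with $|s'-s|\le2^{-k}$.

**Lemma 9.** *We have $[J]_2\le C$ and $\limsup_n[D_k]_2\le C2^{-k/4}$. The process $D_0$ is tame.*

*Proof.* Proposition 7 gives $[I^*]_2=o(\sqrt n)$. So $[J]_2\le C$, by (8) and Lemma 6. By (8) again, $[K_\delta]_2\le C(n\delta+\sqrt n)$ for $\delta\le1$.

Split $\hat K=\hat K^I+\hat K^N$ according to the two terms in (8). The oscillation $O(t)$ of $\hat K^I$ on $[t,t+1]$ is at most $(2+h)n^{-1/2}(|\psi|*I^*)(t)$. Thus $[O]_2\to0$. Inserting the bound on $K_\delta$ into Lemma 6 gives
$$[\hat K^N(\cdot+\delta)-\hat K^N]_4\le C(\delta+n^{-1/2})^{1/2}.$$
Let $\Delta_l(t)$ be the largest absolute increment of $\hat K^N$ over the $2^l$ dyadic subintervals of $[t,t+1]$ of length $2^{-l}$. Bounding the maximum of fourth powers by their sum gives
$$[\Delta_l]_4\le C\big(2^{-l/4}+2^{l/4}n^{-1/4}\big).$$

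Use dyadic chaining down to the level $l_n=\lceil\frac34\log_2n\rceil$. Between neighbouring grid points of that level, use that $\hat K(s)+\sqrt n\mu s$ is nondecreasing. For $k\le l_n$ this gives
$$D_k\le C\Big(\sum_{l=k}^{l_n}\Delta_l+O+n^{-1/4}\Big),\qquad\Big[\sum_{l=k}^{l_n}\Delta_l\Big]_4\le C\big(2^{-k/4}+n^{-1/16}\big).$$
Both claims about $D_k$ follow. ∎

**Admissible sequences.** In case (b), call every sequence $t_n\to\infty$ admissible.

In case (a), the convergence arguments below evaluate only countably many of our estimates near time $t_n$. These concern $J$, $n^{-1/2}\psi*I$, $n^{-1/2}\psi*M^0$, the $D_k$, and the processes $(X^*-R)^+$ of Lemma 12 for integers $R\ge0$. List them as $X^{(1)},X^{(2)},\dots$. Choose $T_n\ge2n$ such that
$$\|X_n^{(j)}(t)\|_2\le[X_n^{(j)}]_2+1/n\qquad\text{for }j\le n,\ t\ge T_n-n.$$
Call $(t_n)$ admissible if $t_n\ge T_n$.

**Proposition 10.** *For admissible $(t_n)$, we have $\hat K(t_n+\cdot)-\hat K(t_n)\Rightarrow\mathcal S$ on compact subsets of $\mathbb R$. In case (b), also $\hat K\Rightarrow\mathcal S$ on $[0,\infty)$. In both statements the process is asymptotically independent of the arrival and patience times.*

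*Proof.* By Lemma 9, the processes $\hat K(t_n+\cdot)-\hat K(t_n)$ are C-tight, meaning tight with continuous limits. So are the processes $J(t_n+\cdot)$, because $[J]_2\le C$ and
$$J(t)=e^{-h(t-s)}J(s)+\int_{(s,t]}e^{-h(t-u)}d\hat K(u).$$

The contributions of $I$ and $M^0$ to $J(t_n+s)$ tend to $0$ in $L^2$. For $M^0$ in case (b), this follows from $\|M^0(t)\|_2^2\le n\bar G_e(t)$ and dominated convergence.

Let $\Psi(y)=\psi((-\infty,y])$. Fix finitely many real numbers $\alpha_k,s_k$, and put $\phi(y)=\sum_k\alpha_k\Psi(y+s_k)$. Then
$$\sum_k\alpha_kJ(t_n+s_k)=n^{-1/2}\sum_i\Big(\phi(t_n-b_i-S_i)-\int\phi(t_n-b_i-x)\,G(dx)\Big)+o_{\mathbb P}(1).$$
The normalised summands are $(\mathcal H_i)$-martingale differences bounded by $C/\sqrt n$. Their total conditional variance is $n^{-1}\sum_iv(t_n-b_i)$, where $v(y)=\operatorname{Var}\phi(y-S_1)$.

The function $v$ is bounded and has at most countably many discontinuities. Also
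$$\operatorname{Var}\Psi(y-S_1)\le\mathbb E\big(\Psi(y)-\Psi(y-S_1)\big)^2\le\|\psi\|\int_{[0,y]}\bar G(y-x)\,|\psi|(dx),$$
so $\sum_{j\in\mathbb Z}\sup_{[j,j+1]}v<\infty$. By Lemma 9, the measures $K(t_n+\cdot)/n$ converge vaguely in probability to $\mu\,dt$. Lemma 5 controls the tails. The conditional variance therefore converges in probability to $\mu\int v$.

The martingale central limit theorem [6, Corollary 3.1] gives the limit $N(0,\mu\int v)$. The same argument applies conditionally on any $\mathcal H_0$-measurable events whose probabilities stay bounded away from $0$. This proves asymptotic independence of $\mathcal H_0$. By (8), $\hat K(t_n+\cdot)-\hat K(t_n)$ converges to a process whose law depends only on $G$ and $\psi$.

To identify this law, consider the *saturated* system. It has i.i.d. initial residual times with tail $\bar G_e$, and an infinite supply of waiting customers. Here $I\equiv0$, and Lemmas 5, 6 and 9 and the argument above apply as in case (b). So it has the same limit. Its service starts form a superposition of $n$ independent stationary renewal processes. The ordinary central limit theorem therefore identifies the limit as $\mathcal S$ (compare [7, 16]).

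Finally, in case (b), construct the saturated system from the same residual times and the same $S_i$ as the real system. It is independent of the arrival and patience times. By Proposition 7, the two systems have the same service starts on any bounded interval with probability tending to $1$. This gives the statement on $[0,\infty)$. ∎

## 6. Proof of Theorem 1

The processes and events defined in this section are set to $0$ or $\emptyset$ for $t<0$. The function $\Gamma$ is nondecreasing, so $V$ has no downward jumps.

As in [7, 8, 12], we compare service starts with the arrivals that are eventually served. Let $A^*$ count those arrivals. A served customer $i$ begins service in $[\Gamma(a_i-),\Gamma(a_i)]$, and served initial customers begin by $\Gamma(0)$. Hence, for $0\le s\le s'$,
$$K\big((\Gamma(s),\Gamma(s'))\big)\le A^*(s,s']\le K\big([\Gamma(s),\Gamma(s')]\big).\tag{9}$$
Also,
$$A^*(s,s']\le A^y(s,s']\ \text{ if }V\ge y\text{ on }[s,s'],\qquad A^*(s,s']\ge A^y(s,s']\ \text{ if }V\le y\text{ on }[s,s'].\tag{10}$$

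**Lemma 11.** *For some integer $\beta\ge w+1$, the events $\mathcal B(t)=\{\sup_{[t,t+1]}V>\beta\}$ are rare.*

*Proof.* Choose an integer $q>w$ with $\lambda\sum_{k\ge q}\bar F(k)\le\mu/2$. Let
$$\Pi(t)=\#\{i:a_i\le t,\ a_i+\tau_i>t+q\}.$$
Given the arrivals, $\Pi(t)$ is a sum of independent indicators, with mean at most
$$\frac{n\mu}2+\sqrt n\sum_{k\ge0}\bar F(k+q)\,\omega(t-k-1).$$
Its deviation from its conditional mean has $L^4$ norm $O(\sqrt n)$. So $n^{-1/2}(\Pi-n\mu/2)^+$ is tame.

Suppose that $V(t)>q+1$ and $V(0)\le t+q$. Then every service begun in $(t+q,t+q+1]$ belongs to a customer counted by $\Pi(t)$. Hence
$$n\mu-\sqrt n\,D_0(t+q)\le\Pi(t),\tag{11}$$
which is a rare event. The event $\{V(0)>t+q\}$ is rare too: in case (a) because $V(0)<\infty$, and in case (b) because $q>w$. Since $\sup_{[t,t+1]}V\le V(t+1)+1$, we may take $\beta=q+2$. ∎

**Lemma 12.** *Let $X=\sqrt n\,|(V\wedge\beta)-w|$ and $X^*(t)=\sup_{[t,t+1]}X$. Then $X^*$ is tame.*

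*Proof.* The process
$$\Theta(t)=\mu^{-1}\Big(\omega(t)+\sum_{j=-1}^{\beta}D_0(t+j)\Big)$$
is tame. Fix $t\ge0$, work outside $\mathcal B(t)$, and write $\vartheta=\Theta(t)/\sqrt n$. By (9) and (10), for $t\le s\le s'\le t+1$,
$$\begin{aligned}V(s')-V(s)&\le(\rho\bar F(y)-1)(s'-s)+\vartheta&&\text{if }V\ge y\text{ on }[s,s'],\\ V(s')-V(s)&\ge(\rho\bar F(y)-1)(s'-s)-\vartheta&&\text{if }V\le y\text{ on }[s,s'].\end{aligned}\tag{12}$$
In particular, the jumps of $V$ in $(t,t+1]$ are at most $\vartheta$.

By (F) and monotonicity, $\rho\bar F(y)-1$ has the sign of $w-y$. Moreover, $|\rho\bar F(y)-1|\ge\kappa|y-w|$ on $[0,\beta]$ for some $\kappa>0$. Fix $u\in[0,1]$ and put $x=|V(t)-w|/(1+\kappa u)$. There are two possibilities.

* If $V\ge w+x$ throughout $[t,t+u]$, then (12) gives $V(t+u)-w\le|V(t)-w|-\kappa xu+\vartheta=x+\vartheta$.
* Otherwise let $s=\sup\{r\in[t,t+u]:V(r)<w+x\}$. The jump bound gives $V(s)\le w+x+\vartheta$. If $s<t+u$, then $V\ge w$ on $[s,t+u]$, and (12) applies with $y=w$. So $V(t+u)-w\le x+2\vartheta$.

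The lower bound is symmetric. Therefore, on the whole probability space,
$$X(t+u)\le\frac{X(t)}{1+\kappa u}+\Theta'(t),\qquad\Theta'=2\Theta+\beta\sqrt n\,1_{\mathcal B}.$$
The process $\Theta'$ is tame. Iterating gives, for integers $k\ge0$,
$$X^*(k)\le(1+\kappa)^{-k}X(0)+\sum_{j=0}^k(1+\kappa)^{1-j}\,\Theta'(k-j).\tag{13}$$
The first term has seminorm $0$ in case (a). It is tame by assumption in case (b). Since $X^*(t)\le X^*(\lfloor t\rfloor)+X^*(\lfloor t\rfloor+1)$, the lemma follows. ∎

### Parts (a) and (b)

Let $(t_n)$ be admissible. In case (b) we also allow $t_n\equiv0$, and then consider only nonnegative times. Lemma 12 gives the asserted uniform integrability. It also shows that $\hat V(t_n+\cdot)$ is stochastically bounded on compact intervals.

Define $\Xi_n$ by $\Xi_n(0)=0$ and
$$\mu\sqrt n\,\big(\Xi_n(s')-\Xi_n(s)\big)=A^w(t_n+s,t_n+s']-K(t_n+s+w,t_n+s'+w].$$
The process $A^w$ is an independent thinning of $A$ with retention probability $1/\rho$. By (A), Donsker's theorem and a random time change, its centred and scaled increments converge to those of $\rho^{-1}\mathcal A+\sqrt{\mu(1-\rho^{-1})}\,W$. Proposition 10 then gives $\Xi_n\Rightarrow\Xi$.

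In what follows, $o_{\mathbb P}(1)$ terms are uniform over $s\le s'$ in a fixed compact interval. We have $\Gamma(t_n+s)=t_n+s+w+o_{\mathbb P}(1)$. Put $U_n=\hat V(t_n+\cdot)-\Xi_n$. By (9) and the C-tightness of the increments of $\hat K$,
$$U_n(s')-U_n(s)=\frac{(A^*-A^w)(t_n+s,t_n+s']}{\mu\sqrt n}+o_{\mathbb P}(1).$$
For each fixed real $x$,
$$\frac{(A^{w+x/\sqrt n}-A^w)(t_n+s,t_n+s']}{\mu\sqrt n}=-hx(s'-s)+o_{\mathbb P}(1).$$
Indeed, given the arrivals, the numerator is binomial up to sign, with success probability $(F'(w)|x|+o(1))/\sqrt n$. This gives convergence for fixed $s,s'$, and monotonicity gives uniformity.

Now fix $x_-<x_+$ and apply (10). Whenever $x_-\le\hat V(t_n+\cdot)\le x_+$ on $[s,s']$,
$$-hx_+(s'-s)-o_{\mathbb P}(1)\le U_n(s')-U_n(s)\le-hx_-(s'-s)+o_{\mathbb P}(1).\tag{14}$$
Taking $x_\pm=\pm R$ with $R$ large shows that $U_n$ is C-tight. Hence so is $\hat V(t_n+\cdot)$.

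Let $(\mathcal U,\Xi)$ be a subsequential limit of $(\hat V(t_n+\cdot),\Xi_n)$. By the portmanteau theorem, almost surely $\mathcal U-\Xi$ satisfies (14) without error terms, for all rational $s<s'$ and $x_\pm$ such that $x_-<\mathcal U<x_+$ on $[s,s']$. Since $\mathcal U$ and $\Xi$ are continuous, $\mathcal U-\Xi$ is differentiable with derivative $-h\,\mathcal U$. Thus
$$\mathcal U(s)=e^{-h(s-r)}\mathcal U(r)+\int_r^se^{-h(s-u)}\,d\Xi(u),\qquad r\le s.$$
For $t_n\equiv0$, taking $r=0$ proves the last assertion of (b).

For admissible $(t_n)$, the process $\mathcal U$ is defined on all of $\mathbb R$. Lemma 12 and Fatou's lemma give $\sup_r\|\mathcal U(r)\|_2<\infty$. Letting $r\to-\infty$ shows that $\mathcal U=\mathcal V$.

### Part (c)

Put $g=\mathbb Ee^{-hS_1}$. The two Brownian terms contribute
$$\frac\mu{2h}\Big(1+\frac{c_a^2-1}\rho\Big)$$
to $\mu^2\sigma^2$.

The contribution of $\mathcal S$ is the variance of $\sum_{r_i\le0}e^{hr_i}$, where $(r_i)$ is a stationary renewal process with interrenewal law $G$. This sum has mean $\mu/h$. Separating the diagonal terms from the pairs that are $k$ renewals apart, its second moment is
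$$\frac\mu{2h}\Big(1+2\sum_{k\ge1}g^k\Big)=\frac\mu{2h}\cdot\frac{1+g}{1-g}.$$
Subtracting $(\mu/h)^2$ and adding the Brownian contribution gives (1). ∎

## 7. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.** We work in case (a). The idleness bound is Proposition 7.

For $\delta>0$ put
$$d_k(t)=n^{-1}K(t-(k+1)\delta,t-k\delta]-\mu\delta.$$
We have $d_0^+\le Z/n+(\gamma-\mu)\delta$. Since (5) holds for every $\gamma\in(\mu,\lambda)$, it follows that $[d_0^+]_2\to0$. By (3) and the bound $\mu\delta\sum_{k\ge0}\bar G(k\delta)\le1+\mu\delta$,
$$\sum_{k\ge0}\bar G(k\delta)\,d_k^-\le\sum_{k\ge0}\bar G(k\delta)\,d_k^++\mu\delta+\frac{I+|N|}n.$$
The right side has seminorm $[\cdot]_2$ at most $\mu\delta+o(1)$.

Take any $\ell>0$ with $\bar G(\ell)>0$, and let $\delta=\ell/m$. Summing $d_0,\dots,d_{m-1}$ gives
$$\limsup_n\,[K_\ell/n-\mu\ell]_2\le\frac{\mu\ell}{m\,\bar G(\ell)}.$$
Since $m$ is arbitrary, the left side is $0$. This holds for all small $\ell$, so monotonicity of $K(0,\cdot]$ gives $[D_0]_2=o(\sqrt n)$.

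The pathwise inequalities (11) and (13) do not require $G$ to be spread out. The argument using (11) now gives $[1_{\mathcal B}]_2\to0$. Then (13) gives $[X^*]_2=o(\sqrt n)$, which proves the second conclusion.

Now let $G$ be concentrated on $d\mathbb Z$. The following example is in the spirit of the periodic behaviour found in [11]. Take $\lambda=2/d$, which exceeds $\mu$. Let arrivals be evenly spaced at rate $n\lambda$, with a uniform random phase. Let $F$ be uniform on $[2d,3d]$, and give every server the initial residual time $d$. Then (A) and (F) hold.

By induction, at each time $kd$ the $2n$ arrivals of the preceding period are still waiting, so all freed servers restart at once. Services therefore begin and end only on $d\mathbb Z$, and $t+V_n(t)\in d\mathbb Z$ for all $t\ge0$. Whenever $t+w\in d\mathbb Z+d/2$, we have $|V_n(t)-w|\ge d/2$. ∎

**Proof of Corollary 3.** Attach service times to arriving customers, which does not change the law of the system. The system is then dominated by an M/G/∞ queue whose holding times have the law of $\tau_1+S_1$, which has finite mean. So it is regenerative with finite mean cycle length and has a stationary version. Let $V$ and $I$ have their steady-state laws.

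Poisson arrivals see time averages. Little's law, applied to the servers and to the waiting room, therefore gives
$$n\lambda\,\mathbb E\bar F(V)=\mu(n-\mathbb EI),\qquad\mathbb EQ_n=n\lambda\,\mathbb E\int_0^V\bar F(x)\,dx.$$
By Theorem 2, $\mathbb EI\le n\,\mathbb P(I>0)\to0$. Hence $\mathbb E\bar F(V)=\bar F(w)+o(1/n)$.

Put $V'=V\wedge(w+1)$. By Theorem 1, $\mathbb P(V\ne V')=o(1/n)$, and the variables $n(V'-w)^2$ are uniformly integrable with means tending to $\sigma^2$. For any bounded measurable $\varphi$ that is twice differentiable at $w$, Taylor's formula then gives
$$n\big(\mathbb E\varphi(V)-\varphi(w)\big)=\varphi'(w)\,n\,\mathbb E(V'-w)+\tfrac12\varphi''(w)\sigma^2+o(1).$$
Taking $\varphi=\bar F$ shows that
$$n\,\mathbb E(V'-w)\to-\frac{\sigma^2F''(w)}{2F'(w)}.$$
Now take $\varphi(x)=\lambda\int_0^x\bar F$. This function is bounded by (F), and it satisfies $\varphi'(w)=\mu$ and $\varphi''(w)=-\mu h$. The result follows. ∎

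## 8. Renewal arrivals satisfy (A)

Let $A_n(t)=\mathsf N(m t)$ with $m=n\lambda$. Here $\mathsf N$ is a stationary renewal process whose interarrival times have mean $1$ and variance $c_a^2<\infty$. The functional central limit theorem is classical, so only uniform integrability needs checking.

Consider first the zero-delayed process $\mathsf N_0$, with partial sums $\Sigma_j$. On $\{\mathsf N_0(m)\le2m\}$,
$$\sup_{x\le m}|\mathsf N_0(x)-x|\le1+\max_{j\le2m+1}|\Sigma_j-j|.$$
The square of the right side, divided by $m$, is uniformly integrable. To see this, apply Doob's inequality to the submartingale $(|\Sigma_j-j|-R\sqrt m)^+$ and use the uniform integrability of $(\Sigma_j-j)^2/j$.

The complementary event contributes $o(1)$ in $L^2$, because Chernoff's bound gives $\mathbb P(\mathsf N_0(m)\ge k)\le e^{-ck}$ for $k\ge2m$. Finally, the stationary delay $\zeta$ increases the supremum by at most $1+(\zeta\wedge m)$. Since $\mathbb E\zeta<\infty$, we have $\mathbb E(\zeta\wedge m)^2=o(m)$. ∎
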